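# A short proof of the principal alternative for Orlicz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musil, Pick and Takáč proved that a smallest Orlicz space containing a rearrangement-invariant space, or a largest one contained in it, can only be its fundamental Orlicz space. We derive their theorem, in full generality, from one explicit Young function and Chebyshev's inequality. The proof uses no Lorentz or Marcinkiewicz spaces.

## 1. The theorem and its history

Throughout, $(R,\mu)$ is a $\sigma$-finite non-atomic measure space with $0<\mu(R)\le\infty$. For a rearrangement-invariant (r.i.) space $X$ over $(R,\mu)$, the *fundamental Orlicz space* $L(X)$ is the unique Orlicz space whose fundamental function is equivalent to that of $X$.

**Theorem** (the principal alternative, [MPT, Theorem 1]). *Let $X$ and $Y$ be r.i. spaces.*

*(i) Either $Y\subset L(Y)$ and $L(Y)$ is the smallest Orlicz space containing $Y$, or $Y\not\subset L(Y)$ and no smallest Orlicz space containing $Y$ exists.*

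*(ii) Either $L(X)\subset X$ and $L(X)$ is the largest Orlicz space contained in $X$, or $L(X)\not\subset X$ and no largest Orlicz space contained in $X$ exists.*

**Previous work.** The non-existence of optimal Orlicz domains in particular Sobolev embeddings was first proved by constructions tailored to each case [CP, P, M]. The general theorem is due to Musil, Pick and Takáč, and it is applied further in [Be]. Theirs is the only proof I know of. In the numbering of the arXiv version of [MPT], it has five stages:

1. A weighted Young-type inequality (Proposition 2.1).
2. A regularisation and a weight representation of the Lorentz endpoint norm (Lemmas 2.3 and 2.4).
3. An integral criterion for embedding an Orlicz space into a Lorentz endpoint space, and a construction satisfying it (Theorems 2.5 and 2.6).
4. The representation of Lorentz endpoint spaces as unions of Orlicz spaces and, by duality, of Marcinkiewicz spaces as intersections of Orlicz spaces (Theorems 2.7 and 2.8).
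5. A transfer to $(R,\mu)$ by the Luxemburg representation theorem, and the deduction of the alternative (Theorems 3.1 and 3.2).

**What is new.** The contribution of this note is the proof. It replaces this chain by Lemma 1 below, which consists of one formula and one estimate. The idea is that a failure of equivalence between two fundamental functions is witnessed by a sequence of points, along which their ratio can be made to grow like $4^n$. It is therefore enough to construct a competing Orlicz space that matches $Y$ at these points only, and we can afford to lose a factor $2^n$ at the $n$-th point.

The Young function we use is a sum of functions of the form $c(s-h)_+$. This device is borrowed from the classical proof of de la Vallée Poussin's criterion for uniform integrability (see [Me, Chapter II]). Playing $4^n$ against $2^n$ is the usual gliding hump argument.

Section 2 collects definitions and textbook facts, all of which are also used in [MPT]. Section 3 contains the entire proof. Section 4 is optional, and shows that even duality can be avoided. No result of [MPT] is used.

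## 2. Definitions and standard facts

An *r.i. space* is a rearrangement-invariant Banach function space in the sense of [BS]. In particular, its norm is monotone and has the Fatou property. Spaces that are equal as sets are identified. Put
$$I=\{t\in(0,\infty): t\le\mu(R)\}.$$
The *fundamental function* of $X$ is $\varphi_X(t)=\|\chi_E\|_X$, where $\mu(E)=t\in I$. We write $\varphi\lesssim\psi$ if $\varphi/\psi$ is bounded on $I$, and $\varphi\approx\psi$ if also $\psi\lesssim\varphi$. We use the conventions $1/\infty=0$ and $0\cdot\infty=0$.

A *Young function* is a convex, left-continuous function $A\colon[0,\infty)\to[0,\infty]$ with $A(0)=0$ that is neither identically $0$ nor identically $\infty$ on $(0,\infty)$. The *Orlicz space* $L^A$ is the r.i. space with closed unit ball $\{f:\int A(|f|)\,d\mu\le1\}$. Its fundamental function $\varphi_A$ therefore satisfies
$$s\,\varphi_A(t)\le1\iff A(s)\le 1/t\qquad(s\ge0,\ t\in I).\tag{1}$$
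The quasi-convex functions also allowed in [MPT] give no further spaces: for such an $A$, the Young function $A_0(s)=\int_0^sA(r)\,dr/r$ satisfies $A_0(s)\le A(s)\le A_0(2s)$.

We use three standard facts.

**(F1)** *Inclusions between r.i. spaces are continuous* [BS, Ch. 1, Theorem 1.8]. *In particular, $X\subset Y$ implies $\varphi_Y\lesssim\varphi_X$.*

**(F2)** *For Orlicz spaces the converse holds: $\varphi_B\lesssim\varphi_A$ implies $L^A\subset L^B$.*

Indeed, let $\varphi_B\le C\varphi_A$. By (1), $A(s)\le1/t$ implies $B(s/C)\le1/t$ for every $t\in I$. Hence $B(s/C)\le A(s)+1/\mu(R)$. So $\int A(|f|)\,d\mu\le1$ gives $\int B(|f|/C)\,d\mu\le2$, and then $\|f\|_{L^B}\le2C$ by convexity.

**(F3)** *The associate space $X'$, normed by $\|g\|_{X'}=\sup\{\int|fg|\,d\mu:\|f\|_X\le1\}$, is an r.i. space with $X''=X$ and $\varphi_{X'}(t)=t/\varphi_X(t)$. The map $X\mapsto X'$ reverses inclusions and takes Orlicz spaces to Orlicz spaces* [BS, Ch. 1, §2; Ch. 2, §4 and Theorem 5.2; Ch. 4, Corollary 8.15].

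Taking $g=\chi_E$ in (F3) gives
$$\int_E|f|\,d\mu\le\frac{t}{\varphi_X(t)}\,\|f\|_X\qquad\text{whenever }\mu(E)\le t\in I.\tag{2}$$

For completeness, we check that $L(X)$ is well defined. Uniqueness follows from (F2). For existence, cut a set of measure $r$ into $\lceil r/t\rceil$ pieces of measure at most $t$ to get
$$\varphi_X(r)\le(1+r/t)\,\varphi_X(t)\qquad(r,t\in I).\tag{3}$$
Thus $\Phi(s)=\sup_{r\in I}(s\varphi_X(r)-1)_+/r$ satisfies $\Phi(1/\varphi_X(t))\le1/t<\Phi(3/\varphi_X(t))$. So $\Phi$ is a Young function, and $\varphi_X/3\le\varphi_\Phi\le\varphi_X$ by (1).

## 3. The proof

**Lemma 1.** *Let $Y$ be an r.i. space and let $(t_n)_{n\ge1}$ be any sequence in $I$. Then there is an Orlicz space $L^B\supset Y$ such that*
$$\varphi_B(t_n)\ge\frac{\varphi_Y(t_n)}{3\cdot2^{n}}\qquad\text{for all }n.$$

*Proof.* Put $h_n=2^n/\varphi_Y(t_n)$ and
$$B(s)=\sum_{n=1}^\infty\frac{(s-h_n)_+}{t_nh_n}.$$
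Let $\|f\|_Y\le1$ and $E_n=\{|f|>h_n\}$. Since $h_n\chi_{E_n}\le|f|$, we have $\|\chi_{E_n}\|_Y\le1/h_n<\varphi_Y(t_n)$, and so $\mu(E_n)<t_n$. By (2),
$$\int B(|f|)\,d\mu\le\sum_{n=1}^\infty\frac1{t_nh_n}\int_{E_n}|f|\,d\mu\le\sum_{n=1}^\infty\frac1{h_n\varphi_Y(t_n)}=\sum_{n=1}^\infty2^{-n}=1.\tag{4}$$

The function $B$ is convex, vanishes at $0$, and is left-continuous by monotone convergence. It is not identically $0$. By (4), applied to any $f\neq0$ in the unit ball of $Y$, it is not identically $\infty$ on $(0,\infty)$. So $B$ is a Young function, and (4) shows that $Y\subset L^B$.

Finally, the $n$-th term alone gives $B(3h_n)\ge2/t_n$. Hence $3h_n\varphi_B(t_n)>1$ by (1), as required. ∎

*Proof of the Theorem.* (i) If $Y\subset L^B$, then $\varphi_B\lesssim\varphi_Y\approx\varphi_{L(Y)}$ by (F1), so $L(Y)\subset L^B$ by (F2). Hence, if $Y\subset L(Y)$, then $L(Y)$ is the smallest Orlicz space containing $Y$.

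Conversely, suppose that there is a smallest Orlicz space $L^A$ containing $Y$. We claim that $\varphi_Y\lesssim\varphi_A$. If not, choose $t_n\in I$ with $\varphi_Y(t_n)\ge4^n\varphi_A(t_n)$. Lemma 1 gives an Orlicz space $L^B\supset Y$ with
$$\varphi_B(t_n)\ge\frac{2^n}{3}\,\varphi_A(t_n)\qquad\text{for all }n.$$
By (F1), $L^A\not\subset L^B$, which contradicts the choice of $L^A$. This proves the claim, and (F2) now gives $Y\subset L^A\subset L(Y)$.

(ii) By (F3), $Z\mapsto Z'$ is an inclusion-reversing bijection from the Orlicz spaces contained in $X$ onto the Orlicz spaces containing $X'$. Moreover $L(X)'=L(X')$, since both are Orlicz spaces with fundamental function equivalent to $t/\varphi_X(t)$.

Apply (i) to $Y=X'$. A largest Orlicz space contained in $X$ exists if and only if $X'\subset L(X)'$, that is, if and only if $L(X)\subset X$. In that case it equals $L(X)''=L(X)$. ∎

## 4. Complements

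Nothing in this section is needed for the proof above.

### 4.1. Avoiding duality

Fact (F3) was used twice: to obtain (2), and to deduce (ii) from (i). Both uses can be removed. The only cited result is then (F1), a form of the closed graph theorem.

*Direct proof of (2).* Enlarging $E$, we may assume that $\mu(E)=t$. Suppose that $0\le g\le|f|\chi_E$ and that $g$ is constant on each cell of a partition of $E$ into $N$ sets of equal measure. Permuting its values cyclically gives $N$ functions with the same norm as $g$, whose average is $(t^{-1}\int g\,d\mu)\chi_E$. By the triangle inequality,
$$\frac{\varphi_X(t)}t\int g\,d\mu\le\|g\|_X\le\|f\|_X.$$

It remains to see that $\int_E|f|\,d\mu$ is the supremum of the integrals of such functions $g$. Take a non-negative simple function below $|f|\chi_E$. Cut each of its level sets in $E$ into cells of measure $t/N$ and one remainder of smaller measure. The union of the remainders can also be cut into cells of measure $t/N$, and we replace the function by $0$ there. The resulting loss in the integral tends to $0$ as $N\to\infty$. ∎

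Part (ii) follows directly from a mirror image of Lemma 1. Its choice of slopes is a discrete counterpart of the choice made in [MPT, Theorem 2.6].

**Lemma 2.** *Let $X$ be an r.i. space and let $(t_n)_{n\ge1}$ be any sequence in $I$. Then there is an Orlicz space $L^A\subset X$ with $\varphi_A(t_n)\le2^n\varphi_X(t_n)$ for all $n$.*

*Proof.* Put $h_n=2^{-n}/\varphi_X(t_n)$. With $\inf\emptyset=\infty$, define
$$a(s)=\inf_{n:\,h_n\ge s}\frac{\varphi_X(t_n)}{t_n},\qquad w(s)=\sum_{n:\,h_n\ge s}\varphi_X(t_n),\qquad A(s)=\int_0^sa(r)\,dr.$$
Then $a$ is non-decreasing, $A(h_n)\le1/t_n$, and $\int_0^\infty w(s)\,ds=\sum_n2^{-n}=1$.

Let $\mu(E)<\infty$ and $s>0$. Apply (3) with $t=t_n$ and take the infimum over those $n$ with $h_n\ge s$. This gives
$$\|\chi_E\|_X\le w(s)+a(s)\mu(E),$$
which also holds trivially if $\mu(E)=0$ or if there is no such $n$.

Now let $f\ge0$ be a simple function with support of finite measure. The formula $f=\int_0^\infty\chi_{\{f>s\}}\,ds$ is then a finite sum, so the triangle inequality and Tonelli's theorem give
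$$\|f\|_X\le\int_0^\infty\|\chi_{\{f>s\}}\|_X\,ds\le1+\int_0^\infty a(s)\,\mu\{f>s\}\,ds=1+\int A(f)\,d\mu.$$
By the Fatou property, the inequality $\|f\|_X\le1+\int A(|f|)\,d\mu$ extends to every finite-valued measurable $f$. In particular $A\not\equiv0$. Since $A(h_1)<\infty$, the function $A$ is a Young function, and $L^A\subset X$. Finally, $A(h_n)\le1/t_n$ and (1) give $\varphi_A(t_n)\le1/h_n=2^n\varphi_X(t_n)$. ∎

*Direct proof of (ii).* By (F1) and (F2), every Orlicz space contained in $X$ is contained in $L(X)$. This settles the case $L(X)\subset X$.

Conversely, let $L^B$ be the largest Orlicz space contained in $X$. If there were points $t_n\in I$ with $\varphi_B(t_n)\ge4^n\varphi_X(t_n)$ for all $n$, then by (F1) the space $L^A$ of Lemma 2 would not be contained in $L^B$. So $\varphi_B\lesssim\varphi_X$, and (F2) gives $L(X)\subset L^B\subset X$. ∎

### 4.2. Recovering the intersection theorem

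The function $B$ of Lemma 1 also yields the intersection theorem on which the original proof of (i) rests. The Marcinkiewicz space $M(Y)$ consists of all $f$ with
$$\sup_{\mu(F)\in I}\ \frac{\varphi_Y(\mu(F))}{\mu(F)}\int_F|f|\,d\mu<\infty.$$
Let $f\notin M(Y)$ be finite almost everywhere. Choose sets $F_n$ of measure $t_n\in I$ with $\int_{F_n}|f|\,d\mu\ge4^nt_n/\varphi_Y(t_n)$, and form $B$ from this sequence $(t_n)$. Integrating the $n$-th term of $B$ over $F_n$ gives
$$\int B(|f|/\lambda)\,d\mu\ge\frac{2^n}\lambda-1\qquad\text{for all }n\text{ and all }\lambda>0.$$
So $f\notin L^B$, although $Y\subset L^B$. Hence the intersection of all Orlicz spaces containing $Y$ lies in $M(Y)$. In particular, every Marcinkiewicz space is the intersection of the Orlicz spaces containing it, which is [MPT, Theorem 2.8].
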